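# Sublogarithmic conversion from LZ77 to grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string of length $n$ with $z$ non-overlapping LZ77 phrases is generated by a grammar of size $O(z\log(n/z))$, by results of Rytter and of Charikar et al. The factor $\log n$ was recently shown to be necessary when $z$ is polynomial in $n$. We show that it is not necessary for highly compressible strings: there is always a grammar of size $O(z\log n/\log\log n+z\log^{C}z)$, where $C$ is an absolute constant. This determines the worst-case size of the smallest grammar to be $\Theta(z\log n/\log\log n)$ whenever $\log n\le z\le 2^{(\log n)^c}$, for a constant $c>0$. The proof is geometric. We show that the copies in a parse can pass through only a small fraction of the possible combinations of a phrase boundary and a length scale.

## 1 Introduction

The Lempel–Ziv parse and the straight-line program are two basic ways of exploiting repetitions in a string $T$. A *parse* splits $T$ into *phrases*, each of which is a single letter or occurs entirely within the text preceding it. The greedy LZ77 parse has the smallest number of phrases, denoted $z(T)$. A *grammar* (or straight-line program) is a list of rules $A\to A'A''$, where $A'$ and $A''$ are letters or previously defined symbols, and the last symbol expands to $T$. The smallest number of rules is denoted $g(T)$. We write $n=|T|$, and logarithms are binary unless stated otherwise.

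Parses are smaller, while grammars are easier to compute with. Many algorithms on compressed text therefore begin by converting a parse into a grammar, and they inherit the cost of this conversion.

**The gap between parses and grammars.** Rytter [8] and Charikar et al. [3] proved that $g=O(z\log(n/z))$. Charikar et al. also gave strings with $g/z=\Omega(\log n/\log\log n)$, a bound later extended to run-length grammars [1]. Whether the upper bound on $g/z$ can be lowered to $O(\log n/\log\log n)$ was a long-standing question (see e.g. [7]).

Bille, Gørtz, Jessen, Li, Tarnow, and Zhou [2] recently showed that in general it cannot. They construct strings with $O(k)$ phrases that need $\Omega(k\log k)$ rules, where $k$ is polynomial in $n$. Their lower bound on $g/z$ is logarithmic in the *number of phrases*. It leaves the question open when $z$ is much smaller than any power of $n$, which is the regime of the example in [3]. To our knowledge, no asymptotic improvement of the upper bound has been published for this regime.

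**Our results.** We answer the question affirmatively for all $z\le 2^{(\log n)^c}$.

**Theorem 1.** *There is an absolute constant $C$ such that every string of length $n\ge 4$ with a parse of $z$ phrases has a grammar of size*
$$O\left(\frac{z\log n}{\log\log n}+z\log^C z\right).$$
*The grammar can be computed in time polynomial in $n$.*

Let $G(n,z)$ be the maximum of $g(T)$ over strings, on any alphabet, of length at most $n$ with $z(T)\le z$.

**Theorem 2.** *There is a constant $c>0$ such that for $\log n\le z\le 2^{(\log n)^c}$,*
$$G(n,z)=\Theta\left(\frac{z\log n}{\log\log n}\right).$$

The condition $z\ge\log n$ is harmless, since a phrase at most doubles the length of the text. By [2], the second term in Theorem 1 cannot be replaced by $o(z\log z)$. We do not determine $G(n,z)$ for $2^{(\log n)^c}<z<n^{o(1)}$.

The idea of the proof is as follows. The classical conversions spend $O(1)$ rules on each phrase boundary at each of $\log n$ scales. We jump over $\Theta(\log\log n)$ scales at a time, using precomputed tables of substrings. We cannot afford a table for every boundary and every scale. In §2 we show that the copies pass through few such pairs, and in §3 we build the grammar from tables at these pairs only.

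**Further related work.** Tables shared by many computations are the standard way of saving a $\log\log$ factor, as in Yao's addition chains [11]. Our marks in §3.1, chosen consistently with the parse, follow the idea of Jeż [6]. The links of §2.1 come from the Cartesian tree [9] of a labeling of the text, and they resemble the empty rectangles in the geometric view of binary search trees [4]. Grouping events by a balanced tree over time is familiar from Wilber's lower bound [10]; here it is used for an upper bound. Efficient conversions from parses to grammars are studied in [5]; we do not optimize the running time. Apart from these ideas, the proofs are self-contained.

## 2 The main counting theorem

Throughout, $n$ is larger than a suitable constant, and we fix a parse of $T$ with $z\ge\log n$ phrases.

### 2.1 Labels and links

The *points* of $T$ are $0,\dots,n$. The interval $[x,y]$ has length $y-x$ and spells the letters $x+1,\dots,y$. Let $0=b_0<\dots<b_z=n$ be the phrase boundaries.

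For each phrase $[b_{k-1},b_k]$ of length at least two, fix an occurrence within $[0,b_{k-1}]$. The *shift* of the phrase is the translation onto this occurrence. A *source* of an interval is obtained by applying, zero or more times, the shift of a phrase that contains the current interval.

We give $b_k$ the *label* $k$, and we give a point in the interior of a phrase the label of its shift. Points to the left of $b_k$ have labels less than $k$. Points in the interior of $[b_{k-1},b_k]$ have labels at most $k-2$. An interval and its sources have the same letters and the same interior labels.

**Lemma 1.** *Let $I$ be an interval.*

1. *The largest label in the interior of $I$ occurs there only once.*
2. *Let $x\in I$ have label $p$, and suppose all interior points other than $x$ have smaller labels. Then $I$ has a source in which $x$ is moved to $b_p$, and in which all labels less than $p$ are preserved.*

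*Proof.* (1) Shift $I$ until it has a boundary in its interior. The last such boundary has a larger label than every other interior point.

(2) If $x\neq b_p$, then $x$ is interior to a phrase whose two ends have labels greater than $p$. These ends are not interior to $I$, so $I$ lies in the phrase. Shift, and repeat. ∎

Each label $p$ has two *sides*, which are the directions left and right from $b_p$. A *link* of a side is an interval extending from $b_p$ in that direction, whose other end has a label $q<p$, and whose interior labels are less than $q$. We call $q$ the *target* of the link. The side of $q$ that points back into the link is its *facing side*.

We order the links of a side by decreasing length. Their targets then decrease as well, so there are at most $2z^2$ links in total. If $f$ is not the first link of its side, $f^-$ denotes its predecessor.

We will often use the following consequence of Lemma 1.

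> **(∗)** Suppose $|I|\ge2$, one end of $I$ has label $p$, and the interior labels are less than $p$. On the side of $p$ that points into $I$, let $f$ be the longest link shorter than $|I|$. Then the largest interior label of $I$ is the target of $f$, and it lies at distance $|f|$ from that end.

Let $f$ be a non-first link, and apply Lemma 1(2) to $f^-$ and its far end. The part of $f^-$ outside $f$ becomes a link, which we call the *partner* $\hat f$ of $f$. It belongs to the facing side of $f^-$. It has the same target as $f$ and the opposite direction. Moreover,
$$|f^-|=|f|+|\hat f|,\qquad \hat f\text{ is the longest link of its side shorter than }|f^-|. \tag{1}$$

The *class* $\mathrm{cl}(f)$ of a link from $p$ to $q$ is the least $k$ with $\lfloor p/2^k\rfloor=\lfloor q/2^k\rfloor$. Classes lie between $1$ and $h=\lceil\log(z+1)\rceil$. The target of $f^-$ lies strictly between $q$ and $p$, hence
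$$\mathrm{cl}(f)=\max\{\mathrm{cl}(f^-),\mathrm{cl}(\hat f)\},\qquad \mathrm{cl}(f^-)\ne\mathrm{cl}(\hat f). \tag{2}$$
In particular, classes do not decrease along a side.

### 2.2 Levels and tame links

Put $Z=16z^3$ and $\eta=1/(8z^2)$. A real $r>0$ is *clear* if no link has length in $[(1-\eta)r,r]$. Every range $(x,2x]$ contains a clear number, since it contains $2z^2+1$ candidates whose forbidden ranges are disjoint.

We measure lengths on a logarithmic scale, in *levels*. Let
$$\ell(f)=\log_Z|f|,\qquad u(f)=\log_Z|f^-|,\qquad w(f)=u(f)-\ell(f),$$
with $u(f)=\infty$ for first links. The *span* of $f$ is $(\ell(f),u(f)]$. The spans of a side are disjoint, and by (1), $u(f)$ lies in the span of $\hat f$.

Let $\Lambda$ be the power of two in $(\log n,2\log n]$. All finite levels lie in $[0,\Lambda)$. The letters $H$ and $S$ always denote powers of two that are at least $1$. An *$H$-window* is a range $[iH,(i+1)H)$ with $i$ an integer, and we put $m(H)=\max\{1,\Lambda/H\}$.

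For a non-first link $f$, let
$$\tau(f)=\min\{u(f)-\ell(\hat f),\ u(\hat f)-u(f)\}$$
be the distance from $u(f)$ to the nearer end of the span of its partner. We also need a fading record of the long spans preceding $f$. Set $\sigma(f)=0$ for first links, and otherwise
$$\sigma(f)=\begin{cases}\max\{w(f),\ \sigma(f^-)/2\}&\text{if }\tau(f)\le\sigma(f^-),\\ \max\{w(f),\ \sigma(f^-)\}&\text{if }\tau(f)>\sigma(f^-).\end{cases}$$

A non-first link is *$H$-tame* if $\sigma(f)\le H$ and $\tau(f)\le H$. It is *$S$-wild* if $S<\sigma(f)\le 2S$ and $\tau(f)\le S$. Wild links exist only for $S<\Lambda$.

**Lemma 2.**

1. *If $f$ and $\hat f$ are non-first links, then $\tau(\hat f)\le w(f)$.*
2. *If $f$ precedes $f'$ on the same side and both are $S$-wild, then $\ell(f)-\ell(f')>S$.*

*Proof.* (1) Let $g=\hat f$. By (1), $|g^-|\ge|f^-|$. Therefore
$$\frac{|g^-|}{|\hat g|}=\frac{|g^-|}{|g^-|-|g|}\le\frac{|f^-|}{|f^-|-|g|}=\frac{|f^-|}{|f|}.$$

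(2) Otherwise, every link after $f$, up to and including $f'$, has $w\le S$. So $\sigma$ stays at most $2S$. Since $\sigma(f')>S$, the predecessor of $f'$ has $\sigma>S\ge\tau(f')$. The first case of the definition now gives $\sigma(f')\le S$, a contradiction. ∎

The rest of this section proves the following statement. Note that the trivial bound is $O(z\,m(H))$.

**Theorem 3.** *There is an absolute constant $a$ such that, for every $H$, the number of distinct pairs*
$$\big(\text{target of }f,\ \ H\text{-window containing }u(f)\big),\qquad f\text{ an }H\text{-tame link},$$
*is $O(z\,h^a\,m(H)^{2/3})$.*

The proof is by induction on a range of classes. We first explain how to disregard the classes below a threshold.

### 2.3 Roots

Fix a threshold $\theta\ge1$. A *group* is the set of labels with a given value of $\lfloor p/2^{\theta-1}\rfloor$. A link has class less than $\theta$ exactly if it stays within a group. The last such link of a side, if there is one, is called *terminal*. Its two *ends* are its own side and its facing side. There are $O(z)$ terminal links.

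For each integer $i\ge0$, fix a clear $r_i\in(Z^i/2,Z^i]$. The *walk* from a side $x$ at level $i$ is defined as follows. Take the longest link of the current side that is shorter than $r_i$. If it exists and has class less than $\theta$, move to the side of its target with the same direction. Otherwise stop.

The final side is the *root* $\rho(x,i)$. A walk has at most $z$ links, and its *length* is the sum of their lengths.

**Lemma 3.** *Let the ends of an interval $I$ have labels in the same group. Suppose one of these labels is $p$ and all interior labels are less than $p$. Let $x$ be the side of $p$ pointing into $I$. If the walk from $x$ at level $i$ has length $s<\min\{|I|,r_i\}$, then $\rho(x,i)$ is an end of a terminal link of length between $\min\{|I|,r_i\}-s$ and $|I|$.*

*Proof.* Consider the initial part of $I$ of length $\lceil\min\{|I|,r_i\}\rceil$. By (∗), the first link of the walk reaches its largest interior label. Remove this link and repeat on the remainder.

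We find that the point at distance $s$ carries the label to which the root belongs. The interior labels of the final remainder lie below the group, because all links of the root that are shorter than $r_i$ leave the group.

Let $J$ extend from the point at distance $s$ to the next point of $I$ whose label is in the group. Its length is in the stated range, and its interior labels lie below the group. Its ends have distinct labels, by Lemma 1(1) applied to a slightly larger interval (the labels $0$ and $z$ occur only once). By Lemma 1(2), $J$ has a source that is a link. This link is terminal and has the root as an end. ∎

Call a pair $(y,i)$ *special* if one of the following holds:

- $y$ is the root of a walk at level $i$ of length at least $Z^{i-3}$;
- $y$ is an end of a terminal link $g$ with $|\ell(g)-i|\le3$.

**Lemma 4.**

1. *If $x$ is the facing side of a link $g$ with $\mathrm{cl}(g)<\theta$ and $|\ell(g)-i|\le2$, then $(\rho(x,i),i)$ is special.*
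2. *If $\rho(x,i)\ne\rho(x,i+1)$, then both $(\rho(x,i),i)$ and $(\rho(x,i+1),i+1)$ are special.*
3. *There are $O(z\sqrt{m(H)})$ pairs $(y,\omega)$ such that $\omega$ is an $H$-window and $(y,i)$ is special for some $i\in\omega$.*

*Proof.* (1) If the walk from $x$ has length less than $Z^{i-3}$, apply Lemma 3 to the interval $g$, viewed from its target. The terminal link obtained has length between $Z^{i-2}-Z^{i-3}$ and $Z^{i+2}$.

(2) Consider the first side at which the two walks select differently. At level $i+1$ the selected link has length at least $r_i$. It has class less than $\theta$, since otherwise both walks would stop here. Hence $(\rho(x,i+1),i+1)$ is special.

If the walk at level $i$ stops at this side, then the terminal link of the side has length in $[r_i,r_{i+1})$, and we are done. Otherwise the walk takes a link $g$ with $r_i\le|g^-|<r_{i+1}$. Since $r_i$ is clear, $\eta r_i\le|\hat g|<r_{i+1}$. By (2), $\mathrm{cl}(\hat g)<\theta$. The next side on the walk is the facing side of $\hat g$, so part 1 applies.

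(3) Special pairs of the second kind contribute $O(z)$. For the first kind, take the longest suffix of the walk that has length less than $(1-\eta/2)r_i$. Every link on the walk is shorter than $(1-\eta)r_i$. So the suffix is either the whole walk or has length at least $\eta r_i/2\ge Z^{i-2}$. In both cases it contains a link $g$ with $Z^{i-4}\le|g|<Z^i$.

Put $W=H\sqrt{m(H)}$. There are $O(z(1+\Lambda/W))=O(z\sqrt{m(H)})$ links with $w(g)>W$. Each accounts for $O(1)$ pairs, since $g$ and $i$ determine the root.

If instead $w(g)\le W$, then $r_i\le|g^-|\le Z^{i+W}$. Apply Lemma 3 to $I=g^-$ and the walk from the side of $g$. It shows that $y$ is an end of a terminal link $g'$ with $i-2\le\ell(g')\le i+W$. Each terminal link thus accounts for $O(W/H)$ pairs. ∎

A *probe* is a pair $(x,t)$ of a side and a level $t\ge 0$. For a set $\mathcal X$ of probes, let $N_\theta(\mathcal X,H)$ be the number of distinct pairs
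$$\big(\rho(x,\lfloor t\rfloor),\ \ H\text{-window containing }t\big),\qquad(x,t)\in\mathcal X.$$
This number does not increase with $H$.

**Lemma 5.**

1. *Let $k$ be a power of two. Suppose that for each $(x,t)\in\mathcal X$ there is $(x,t')\in\mathcal Y$ with $|t-t'|\le kH$. Then*
$$N_\theta(\mathcal X,H)=O\big(k\,N_\theta(\mathcal Y,kH)+kz\sqrt{m(kH)}\big).$$
2. *If the probes of $\mathcal X$ give at most $K$ distinct pairs (side, $H$-window), then $N_\theta(\mathcal X,H)=O(K+z\sqrt{m(H)})$.*

*Proof.* (1) Either the two probes have the same root, or, by Lemma 4(2), the root of $(x,t)$ is special at some level between $\lfloor t\rfloor$ and $\lfloor t'\rfloor$. A root together with a $kH$-window accounts for $O(k)$ pairs. Now apply Lemma 4(3).

(2) Let $\mathcal Y$ contain one probe for each of the $K$ pairs, and take $k=1$. ∎

### 2.4 The recurrence

The *probes of* a non-first link $f$ are the two pairs $(x,u(f))$, where $x$ is a side of the target of $f$. For $\theta\le\kappa$, let $A(\theta,\kappa,H)$ be $N_\theta(\mathcal X,H)$, where $\mathcal X$ consists of the probes of all $H$-tame links of class at most $\kappa$.

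For $\theta=1$ every side is its own root. Thus Theorem 3 follows from a bound on $A(1,h,H)$.

We first deal with partners below the threshold.

**Lemma 6.** *Let $\mathcal X$ consist of the probes of those $H$-tame links whose partner is a first link or has class less than $\theta$. Then $N_\theta(\mathcal X,H)=O(z\,m(H)^{2/3})$.*

*Proof.* Write $m=m(H)$, and let $k$ be the power of two in $[m^{1/3},2m^{1/3})$. Consider a probe $(x,u(f))\in\mathcal X$, and let $g=\hat f$.

There are $O(z(1+m/k))$ links with $w(g)>kH$, including the first links. Since $u(f)$ is within $H$ of an end of the span of $g$, each such link accounts for $O(1)$ pairs (side, window). Lemma 5(2) gives the bound for these probes.

Otherwise $w(g)\le kH$, and both $g$ and $\hat g$ have class less than $\theta$. By (1) we have $|\hat g|\ge|f|$. It follows that $\ell(g)$ and $\ell(\hat g)$ are both within $kH$ of $u(f)$. These two links have the same target and opposite directions, so $x$ is the facing side of one of them, say $g'$.

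Let $\mathcal Y$ consist of the probes $(x,\ell(g'))$ obtained in this way. By Lemma 4(1) and 4(3), $N_\theta(\mathcal Y,kH)=O(z\sqrt{m(kH)})$. Lemma 5(1) gives the bound $O(kz\sqrt{m(kH)})=O(zm^{2/3})$. ∎

Next we count the sides on which the other partners lie. Let $U(\theta,\kappa,H)$ be the set of pairs $(e,\omega)$, with $e$ a side and $\omega$ an $H$-window, for which there is a link $f$ such that:

- $f$ is $H$-tame and $\mathrm{cl}(f)\le\kappa$;
- $\hat f$ belongs to $e$ and $\mathrm{cl}(\hat f)\ge\theta$;
- $\omega$ contains an end of the span of $\hat f$ that is within $H$ of $u(f)$.

**Lemma 7.** $\;|U(\theta,\kappa,H)|=O\big(A(\theta,\kappa,4H)+z\sqrt{m(H)}\big)$.

*Proof.* Let $f$ witness $(e,\omega)$. Go back along the side of $f$, starting at $f^-$, until reaching a link $f_0$ that is first or has $\tau(f_0)\le4H$. Let $f_0,f_1,\dots,f_s=f$ be the consecutive links from there on.

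We have $\sigma(f_{s-1})\le2\sigma(f)\le2H$. If $0<j<s$ and $\sigma(f_j)\le2H$, then $\tau(f_j)>4H\ge\sigma(f_{j-1})$, and so $\sigma(f_{j-1})\le\sigma(f_j)$. Hence $f_0$ is either first or $4H$-tame.

For $0<j<s$ we also have $|\hat f_j|<Z^{-4}|f_{j-1}|$. Since $s\le z$, this gives $|f_0|\le2|f^-|$. Consequently $u(f_1),\dots,u(f_s)$ all lie in $[u(f),u(f)+1]$.

Let $x_j$ be the side of $\hat f_j$, so that $x_s=e$. For $j<s$, the link $\hat f_j$ leads from $x_j$ to $x_{j+1}$. Its span contains $[u(f)-3H,u(f)+3H]$ in its interior. In particular, the span contains both $\omega$ and $\log_Z r_i$, where $i=\lfloor u(f)\rfloor$.

The walk from $x_1$ at level $i$ therefore follows $x_1,x_2,\dots$. It stops at $e$ at the latest, because $r_i\le|f^-|$ and $\mathrm{cl}(\hat f)\ge\theta$.

We can now recover $e$ from $\omega$ and the root $\rho(x_1,i)$. Start at the root. As long as the current side has no span end in $\omega$, follow its link whose span contains $\omega$. This procedure ends at $e$. Since $\omega$ is within $O(1)$ windows of $u(f)$, we get $|U|=O(N_\theta(\mathcal X,H))$, where $\mathcal X$ is the set of probes $(x_1,u(f))$.

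The side $x_1$ belongs to the target of $f_0$, and $|\ell(f_0)-u(f)|\le1$. First links $f_0$ therefore account for $O(z)$ pairs (side, window), and Lemma 5(2) applies. Any other $f_0$ is $4H$-tame, has class at most $\kappa$, and satisfies $|u(f_0)-u(f)|\le3H$. Here Lemma 5(1) applies with $k=4$. ∎

*Proof of Theorem 3.* Define
$$X(\theta,\kappa)=\sup_H\frac{A(\theta,\kappa,H)}{z\,m(H)^{2/3}}.$$
This is finite, as $A(\theta,\kappa,H)=O(z\,m(H))$.

We first show that $X(\theta,\theta)=O(1)$. Lemma 6 handles all links of class at most $\theta$, except those whose partner has class exactly $\theta$. By (2), such a link is the first one of class $\theta$ on its side. There are $O(z)$ of these, and Lemma 5(2) applies.

Now let $\theta\le\mu<\kappa$, and let $\beta$ be a power of two, to be chosen later. Constants hidden by $O(\cdot)$ below do not depend on $\beta$. Fix $H$, and write $E=z\,m(H)^{2/3}$.

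Consider an $H$-tame link $f_0$ of class at most $\kappa$. Define $f_{j+1}=\hat f_j$ for as long as this partner is non-first, has class greater than $\mu$, and has $\sigma\le H$. The sequence is finite, because the labels owning the links decrease. Let $f_s$ be its last member, and let $g=\hat f_s$.

All $f_j$ have the same target and class at most $\kappa$. They are all $H$-tame by Lemma 2(1), and the levels $u(f_j)$ do not decrease. If $g$ is non-first, then also $\tau(g)\le H$. We split the probes of the links $f_0$ into five cases, and bound the contribution of each case to $A(\theta,\kappa,H)$.

**Case 1: $u(f_s)\ge u(f_0)+H$.** The spans of $f_1,\dots,f_s$ cover $[u(f_0),u(f_0)+H]$. Each of these spans has length at most $H$, and has an end in a window $\omega$ such that its side and $\omega$ form a pair in $U(\mu+1,\kappa,H)$. The spans of a side are disjoint. Hence all spans arising in this case, over all $f_0$, have total length at most $3H\,|U(\mu+1,\kappa,H)|$.

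Each pair (target, window) of this case uses length $H$ from spans with that target, and each piece of a span is used by $O(1)$ pairs. By Lemmas 5(2) and 7, the contribution is $O\big((X(\mu+1,\kappa)+1)E\big)$.

In the remaining cases, $u(f_s)$ is within $H$ of $u(f_0)$.

**Case 2: $g$ is first, or $\mathrm{cl}(g)<\theta$.** By Lemmas 6 and 5(1), the contribution is $O(E)$.

From now on, $g$ is non-first and $\mathrm{cl}(g)\ge\theta$.

**Case 3: $\sigma(g)>\beta H$.** Then $g$ is $S$-wild for some $S$ with $\beta H\le S<\Lambda$. The link $f_s$ is $S$-tame. So the side of $g$, together with an $S$-window containing an end of its span, forms a pair in $U(\theta,\kappa,S)$.

By Lemma 2(2) and $w(g)\le2S$, each such pair comes from $O(1)$ links $g$. Each $g$ accounts for $O(1)$ pairs (side, $H$-window), because $u(f_0)$ is within $2H$ of an end of its span. By Lemmas 5(2) and 7, the contribution is
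$$O\Big(E+\sum_{\beta H\le S<\Lambda}(X(\theta,\kappa)+1)\,z\,(\Lambda/S)^{2/3}\Big)=O\big((\beta^{-2/3}X(\theta,\kappa)+1)E\big).$$

**Case 4: $\mathrm{cl}(g)>\mu$ and $\sigma(g)\le\beta H$.** Since the sequence stopped, $\sigma(g)>H$. We argue as in Case 3, using $U(\mu+1,\kappa,S)$ for $H\le S<\Lambda$. The contribution is $O\big((X(\mu+1,\kappa)+1)E\big)$.

**Case 5: $\mathrm{cl}(g)\le\mu$ and $\sigma(g)\le\beta H$.** Then $g$ is $\beta H$-tame, has the same target as $f_0$, and satisfies $|u(g)-u(f_0)|\le2\beta H$. By Lemma 5(1), the contribution is $O\big(\beta(X(\theta,\mu)+1)E\big)$.

Add the five bounds, divide by $E$, and take the supremum over $H$. Choose the constant $\beta$ so large that the coefficient of $X(\theta,\kappa)$ from Case 3 is at most $1/2$. We obtain
$$X(\theta,\kappa)=O\big(1+X(\theta,\mu)+X(\mu+1,\kappa)\big).$$
With $\mu=\lfloor(\theta+\kappa)/2\rfloor$, the recursion has depth $\lceil\log h\rceil$ and loses a constant factor at each depth. Therefore $X(1,h)=O(h^a)$ for an absolute constant $a$. ∎

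## 3 Consequences for grammar construction

We now prove Theorem 1. Let $B=\lceil\Lambda^{1/20}\rceil+3$, so that $4\le B\le z$. Put $\lambda_j=B^j$ and $J=\lfloor\log_B n\rfloor+1$. The grammar is built in stages $j=1,\dots,J$.

### 3.1 Marks and blocks

**Lemma 8.** *There are sets of points $M_0\supseteq M_1\supseteq\dots\supseteq M_J$, where $M_0$ contains all points and $M_J=\{0\}$, such that for $j\ge1$:*

1. *Consecutive points of $M_j$ are at distance between $\lambda_j$ and $3\lambda_j$, and every point of $M_{j-1}$ is at distance less than $\lambda_j$ from $M_j$.*
2. *A point of a phrase at distance at least $2\lambda_j$ from both of its ends lies in $M_j$ if and only if its shift does.*

*Proof.* Given $M_{j-1}$, start with $M_j=\{0\}$, and process the phrases from left to right. In each phrase, first add the points that are at distance at least $\lambda_j$ from both ends and whose shifts lie in $M_j$. These points belong to $M_{j-1}$, by property 2 for $j-1$. Then add further points of $M_{j-1}$ in the phrase greedily, as long as all distances remain at least $\lambda_j$.

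The set $M_j$ is $\lambda_j$-separated. After each phrase, every point of $M_{j-1}$ seen so far is at distance less than $\lambda_j$ from $M_j$. Consecutive points of $M_j$ are therefore at distance at most $2\lambda_j+3\lambda_{j-1}\le3\lambda_j$.

Now let $x\in M_{j-1}$ be at distance at least $2\lambda_j$ from the ends of its phrase. Its shift lies in $M_{j-1}$, so it is at distance less than $\lambda_j$ from a point of $M_j$. That point is copied in the first step. Hence $x$ is not added in the greedy step, which proves property 2. Finally, $\lambda_J>n$ gives $M_J=\{0\}$. ∎

A *$j$-block* is an interval between consecutive points of $M_j$. The $0$-blocks are the letters. A $j$-block that lies inside a phrase, at distance at least $2\lambda_j$ from both ends, shifts to an earlier $j$-block.

We call the other $j$-blocks *primary*. Each lies within distance $5\lambda_j$ of a boundary, so there are $O(z)$ of them. In stage $j$ it suffices to create a symbol for every primary $j$-block, given symbols for all $(j-1)$-blocks.

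### 3.2 Tables

For each $j$, fix a clear $R_j\in(6\lambda_j,12\lambda_j]$. In stage $j$, a phrase is *long* if its length is at least $R_j$, *tiny* if its length is less than $\lambda_{j-1}/z$, and *medium* otherwise. The *sites* of stage $j$ are the following labels:

- the labels of the ends of medium phrases;
- the targets of links $f$ with $R_j/Z\le|f|<R_j\le|f^-|$, where $|f^-|=\infty$ for first links.

For each site $q$, we create a *table*. It contains a symbol for every interval whose ends are points of $M_{j-1}$ within distance $15\lambda_j$ of $b_q$. There are $O(B)$ such points. Each entry is a $(j-1)$-block, or a shorter entry followed by a $(j-1)$-block, so a table costs $O(B^2)$ rules.

**Lemma 9.** *The total number of sites over all stages is $O(z\,h^{a+1}\Lambda^{3/4})$.*

*Proof.* A phrase is medium in $O(h)$ stages, and a link defines a site in $O(h)$ stages. Phrases and first links therefore contribute $O(zh)$ sites.

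Let $f$ be a non-first link that defines a site in stage $j$. Since $R_j$ is clear, $|\hat f|\ge\eta|f^-|$, and hence $\tau(f)\le1$. Let $H$ be the power of two in $[\Lambda^{1/4},2\Lambda^{1/4})$.

If $\sigma(f)>H$, then $f$ is $S$-wild for some $S$ with $H\le S<\Lambda$. By Lemma 2(2), there are $O(z\Lambda/H)$ such links. They contribute $O(zh\Lambda^{3/4})$ sites.

Otherwise $f$ is $H$-tame, and $\log_Z R_j$ is within $H$ of $u(f)$. Each pair counted in Theorem 3 thus accounts for $O(Hh)$ sites. Their total is
$$O\big(zh^a(\Lambda/H)^{2/3}\cdot Hh\big)=O(zh^{a+1}\Lambda^{3/4}).\qquad∎$$

The next lemma says that these few tables serve all phrases.

**Lemma 10.** *Fix an end of a phrase that is long in stage $j$. Let $I$ be the part of the phrase at distances from $\lambda_{j-1}$ to $6\lambda_j$ from this end. Then $I$ has a source within distance $12\lambda_j$ of $b_q$, for some site $q$ of stage $j$.*

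*Proof.* Start with the interval of length $\lceil R_j\rceil$ that extends from the given end into the phrase. Its interior labels are less than the label of that end. We maintain an interval with this property, extending from a boundary, whose length lies in $((1-\eta)R_j,\lceil R_j\rceil]$.

Apply (∗) to the current interval, and let $f$ be the resulting link, with target $q$. Since $R_j$ is clear, $f$ is the longest link of its side shorter than $R_j$. By Lemma 1(2), we can pass to a source in which the far end of $f$ is $b_q$.

If $|f|\ge R_j/Z$, then $q$ is a site and we stop. Otherwise we remove $f$ from the interval and continue from $b_q$.

The labels decrease, so there are at most $z$ removals. Their total length is less than $zR_j/Z$, which is at most $\eta R_j/2$ and at most $\lambda_{j-1}$. Hence the length condition is maintained, and no part of $I$ is removed. The interval always has interior points, so the process can only end at a site. ∎

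*Proof of Theorem 1.* Consider a primary $j$-block $K$. If it meets a medium phrase, then it lies within distance $15\lambda_j$ of a site, and it is a table entry.

Otherwise $K$ consists of parts of at most two long phrases, and of tiny phrases of total length less than $\lambda_{j-1}$. Its part in a long phrase lies within distance $5\lambda_j$ of one end of that phrase. In this part, take the longest interval between points of $M_{j-1}$ that is at distance at least $3\lambda_{j-1}$ from that end, if there is one.

This interval lies in the interval $I$ of Lemma 10, at distance at least $2\lambda_{j-1}$ from both ends of $I$. By Lemma 8(2), its ends remain in $M_{j-1}$ under every shift of $I$. It therefore spells the same word as a table entry.

The rest of $K$ has length $O(\lambda_{j-1})$, so it consists of $O(1)$ blocks of the previous stage. In all cases, $K$ costs $O(1)$ new rules.

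Finally, for each $j<J$, fewer than $B$ of the $j$-blocks lie between the last point of $M_{j+1}$ and the last point of $M_j$. Concatenating these blocks, for $j=J-1,\dots,0$, gives $T$. By Lemma 9, the total number of rules is
$$O\big(zJ+BJ+B^2zh^{a+1}\Lambda^{3/4}\big)=O\Big(\frac{z\log n}{\log\log n}+z\,h^{a+1}(\log n)^{17/20}\Big).$$

If $h^{a+1}\le(\log n)^{1/10}$, the first term dominates. Otherwise $\log n<h^{10(a+1)}$, and the second term is at most $z\,h^{10(a+1)}$. The bound follows with $C=10(a+1)$.

Labels, links, marks, sites and sources can all be computed in polynomial time, directly from their definitions. ∎

## 4 Consequences for the worst-case gap

*Proof of Theorem 2.* With $c=1/(2C)$, the upper bound follows from Theorem 1. For the lower bound we repeat the example of Charikar et al. [3] over disjoint alphabets. We include the short argument for completeness.

Let $p=\lfloor(\log n)/4\rfloor$ and $N=2^p$. Consider the $2^{p^2}$ words
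$$\mathtt a^N\,\#\,\mathtt a^{k_1}\,\#\cdots\#\,\mathtt a^{k_p},\qquad 1\le k_i\le N.$$
Each has a parse with at most $4p$ phrases. Grammars with at most $t$ rules generate at most $t(t+2)^{2t}$ words over two letters. Hence one of these words, say $V$, has $g(V)=\Omega(p^2/\log p)$.

Let $T$ be the concatenation of $\lfloor z/(4p)\rfloor\ge1$ copies of $V$ over disjoint alphabets. Then $z(T)\le z$ and $|T|\le zN\le n$.

Take a smallest grammar for $T$, and erase all letters outside one copy. What remains is a grammar for that copy, in which a rule is needed only if both symbols on its right-hand side produce letters of the copy. Every symbol expands to a substring of $T$, so each rule is needed for at most one copy. Therefore
$$g(T)\ge\lfloor z/(4p)\rfloor\,g(V)=\Omega(z\log n/\log\log n).\qquad∎$$

Theorem 1 also restricts the form of any logarithmic separation.

**Corollary 1.** *Every family of strings with $g=\Omega(z\log n)$ has $z\ge2^{\Omega((\log n)^{1/C})}$.*

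*Proof.* For such a family, the second term of Theorem 1 must be $\Omega(z\log n)$. ∎

**Open questions.** We have not optimized the exponent $C$, and the argument loses a constant factor each time the range of classes is halved. It would be interesting to know whether $C=1$ is possible. In that case, the examples of [3] and [2] would together account for the entire gap between parses and grammars.

Our proof uses that phrases do not overlap their sources. This assumption cannot be dropped for ordinary grammars, as the string $\mathtt a^n$ shows. We leave open whether the analogue of Theorem 1 holds for self-referential parses and run-length grammars.
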